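\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cH}{\mathscr H}
\newcommand{\cB}{\mathscr B}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Szeg\H{o} kernel asymptotics via the K\"ahler cone]
{Szeg\H{o} kernel asymptotics on complete CR manifolds via the K\"ahler cone}
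\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hsiao, Marinescu and Wang on the
Szeg\H{o} kernel of a complete strictly pseudoconvex CR manifold with
transversal CR $\R$-action. Up to a smooth function, the Szeg\H{o} kernel is a
Laplace transform of weighted Bergman kernels of the cone over the manifold.
We expand these kernels by integration by parts and the classical $L^2$
estimate for $\db$. No microlocal calculus is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a CR manifold $(X,T^{1,0}X)$ with a volume form, the square integrable CR
functions form a closed subspace of $L^2(X)$. The orthogonal projection $S$
onto this subspace is the Szeg\H{o} projection, and its distribution kernel
$S(x,y)$ is the Szeg\H{o} kernel. By the work of Boutet de Monvel and
Sj\"ostrand \cite{BS76}, $S$ is a Fourier integral operator with complex phase
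if $X$ is compact and strictly pseudoconvex and $\db_b$ has closed range.
Catlin \cite{Cat99} and Zelditch \cite{Zel98} used that work to expand the
Bergman kernel of a positive line bundle. The latter expansion now has direct
proofs, see \cite{MM07,BBS08,HS21}.

On non-compact manifolds the range need not be closed, as the Heisenberg group
shows. Hsiao, Marinescu and Wang \cite{HMW20} proved that, in the presence of
a transversal CR $\R$-action, closed range can be replaced by geometric
conditions. They establish a CR Bochner--Kodaira--Nakano formula and deduce a
local closed range property relative to spectral cut-offs of the action. They
then apply the microlocal theory of the Kohn Laplacian from \cite{Hsi10,HM17},
treating free actions and actions that come from a torus separately. The
purpose of this article is to prove their theorem without any of these steps.
The setting is the following.

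\begin{ass}\label{a-main}
$X$ is an orientable strictly pseudoconvex CR manifold of dimension $2n+1$,
$n\geq1$, with a smooth $\R$-action that preserves $T^{1,0}X$ and whose
generator $T$ satisfies $\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T$.
\end{ass}

Let $\omega_0$ be the real one-form that annihilates $T^{1,0}X$ and has
$\omega_0(T)=1$. As in \cite{HMW20}, the direction of the action is chosen so
that the Levi form $\cL=\frac1{2i}d\omega_0$ is positive on $T^{1,0}X$. The
Levi metric is $g_\cL=d\omega_0(\cdot,J\cdot)+\omega_0^2$, and $R^{K_X^*}_\cL$
denotes the curvature of the metric it induces on $K_X^*=\det T^{1,0}X$, see
\eqref{e-brt}. Fix an $\R$-invariant Hermitian metric on $\C TX$ for which
$T^{1,0}X$, $T^{0,1}X$, $\C T$ are mutually orthogonal and $|T|=1$, and let
$\Theta_X$ be its fundamental form. We write $\det\cL$ for the product of the
eigenvalues of $\cL$ in this metric, and put
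\[
dv_X=\frac{\Theta_X^n}{n!}\wedge\omega_0,\qquad
dv_\cL=\frac{(2i\cL)^n}{n!}\wedge\omega_0=2^n\det\cL\;dv_X .
\]
The space $L^2(X)$, the projection $S$ and all kernels on $X$ refer to $dv_X$.

\begin{thm}\label{t-main}
Under Assumption~\ref{a-main}, suppose that $g_\cL$ is complete and that, for
some $C>0$,
\begin{equation}\label{e-cond}
iR^{K_X^*}_\cL\geq-2Ci\cL,\qquad dv_\cL\geq C\,dv_X .
\end{equation}
Then there are $\varphi\in\cC^\infty(X\times X)$ and a classical symbol
$s\sim\sum_{j\geq0}s_j(x,y)t^{n-j}$ in $S^n_{\rm cl}(X\times X\times\R_+)$
such that
\begin{equation}\label{e-main}
S(x,y)-\int_0^\infty e^{it\varphi(x,y)}s(x,y,t)\,dt\in\cC^\infty(X\times X).
\end{equation}
The phase satisfies
\begin{equation}\label{e-phase}
\begin{gathered}
\varphi(x,x)=0,\qquad \im\varphi(x,y)>0\ \text{ if }x\neq y,\qquad
\varphi(x,y)=-\ol{\varphi(y,x)},\\
d_x\varphi|_{x=y}=\omega_0,\qquad d_y\varphi|_{x=y}=-\omega_0,
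\end{gathered}
\end{equation}
and the leading coefficient satisfies $s_0(x,x)=\frac12\pi^{-n-1}\det\cL_x$.
\end{thm}

Restricting to a coordinate patch $D\Subset X$ gives the main theorem of
\cite{HMW20}. Here one phase and one symbol serve for all of $X$.

The proof takes place on the cone $Y=X\times\R$. This is a complex manifold
with a global K\"ahler potential $\rho$, and $X=\{\rho=1\}$. Let $B_t$ be the
Bergman kernel of $Y$ for the measure
$e^{-t\rho}\rho^{-\kappa-1}d\rho\,dv_X$, where $\kappa\in\R$, and let $A=-iT$.
In Section~\ref{s-formula} we show that $B_t|_{X\times X}$ is the kernel of
\[
\frac{t^{A-\kappa}}{\Gamma(A-\kappa)}\,1_{(\kappa,\infty)}(A)\,S .
\]
Euler's integral for the Gamma function and Hartogs' extension argument then
give
\begin{equation}\label{e-idea}
S(x,y)=\int_1^\infty e^{-t}B_t(x,y)\,\frac{dt}t\quad
\text{modulo }\cC^\infty(X\times X).
\end{equation}
This holds for every action and needs no curvature hypothesis. In
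Section~\ref{s-asymp} we take $\kappa=C$. The hypotheses of
Theorem~\ref{t-main} then allow us to apply the H\"ormander--Demailly theorem
on $Y$, and we obtain $e^{-t}B_t\sim e^{it\varphi}\sum_j s_jt^{n+1-j}$ on
$X\times X$. Inserting this in \eqref{e-idea} finishes the proof. Besides the
H\"ormander--Demailly theorem, we quote only the local coordinates of
\cite{BRT85} and textbook facts such as the spectral theorem and Borel's
lemma.

Several ingredients have precedents. Gamma factors classically relate the Fock
space to the Hardy space of the sphere, and similar moment formulas on the
Kepler manifold appear in \cite{BEY16}. For circle bundles one can recover the
Szeg\H{o} kernel by summing Bergman kernels over the powers of the line bundle,
see the discussion in \cite{PS26}. Formula \eqref{e-idea} replaces that sum,
and it needs no quotient of $X$. The spectral calculus of $T$ is used in
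\cite{HMW20,PS26}, and we use the volume condition in \eqref{e-cond} in the
same way as \cite{HMW20}. Expansions like the one we need for $B_t$ are known
\cite{MM07,BBS08,HM14}, but we prove it in full. We follow the plan of Berman,
Berndtsson and Sj\"ostrand \cite{BBS08}, which starts from a weighted integral
formula as in \cite{BA82}. Their Kuranishi change of variables is replaced
here by repeated division; compare the corrective algorithm of \cite{HH14}.

\section{Preliminaries}

Manifolds are second countable, and $d\lambda$ is Lebesgue measure in the
holomorphic coordinates at hand. For a manifold $Z$, the class
$S^m_{\rm cl}(Z\times\R_+)$ consists of the smooth functions $a$ for which
there are $a_j\in\cC^\infty(Z)$ with
\[
\partial_z^\alpha\partial_t^k\Big(a-\sum_{j<N}a_jt^{m-j}\Big)=O(t^{m-N-k}),
\qquad t\geq1,
\]
locally uniformly on $Z$, for all $\alpha,k,N$. We then write
$a\sim\sum a_jt^{m-j}$. Every sequence $(a_j)$ arises from some $a$ that
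vanishes for $t\leq1$. A smooth function of $(x,y)$ is called \emph{flat} if it
vanishes to infinite order on the diagonal. By Borel's lemma, every formal
power series in the real coordinates of $x-y$, with coefficients smooth in
$y$, is the Taylor series at $x=y$ of a smooth function of $(x,y)$.

\subsection{The $\R$-action on $X$}

By \cite{BRT85}, each point of $X$ has a neighborhood with coordinates
$(z,\theta)\in\C^n\times\R$ and a smooth real function $\phi(z)$ such that
$T=\partial_\theta$ and the fields
$\partial_{z_j}+i\phi_{z_j}\partial_\theta$ span $T^{1,0}X$. In such a BRT
chart, with $\phi_{j\bar k}=\partial_{z_j}\partial_{\bar z_k}\phi$,
\begin{equation}\label{e-brt}
\begin{gathered}
\omega_0=d\theta-i\partial\phi+i\db\phi,\qquad \cL=\partial\db\phi,\\
R^{K_X^*}_\cL=-\partial\db\log\det(\phi_{j\bar k}),\qquad
dv_\cL=4^n\det(\phi_{j\bar k})\,d\lambda(z)\,d\theta .
\end{gathered}
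\end{equation}

Let $\cH=SL^2(X)$ be the space of $u\in L^2(X)$ with $\db_bu=0$ in the sense of
distributions. The action preserves $dv_X$ and $T^{0,1}X$, so it defines a
strongly continuous unitary group on $\cH$. By Stone's theorem this group is
$e^{i\theta A}$ for a self-adjoint operator $A$ on $\cH$, and $Au=-iTu$ as
distributions for $u$ in the domain of $A$. We denote by $\mathsf m_u$ the
spectral measure of $u\in\cH$.

\subsection{The cone over $X$}

Let $Y=X\times\R$, with coordinate $r$ on the second factor. We identify $X$
with $\{r=0\}$ and put
\[
T^{0,1}Y=T^{0,1}X\oplus\C(T+i\partial_r),\qquad \rho=e^{-2r},\qquad m=n+1 .
\]
Over a BRT chart, $T^{0,1}Y$ annihilates $z_1,\dots,z_n$ and
$w=\theta+i(\phi(z)+r)$. So $Y$ is a complex manifold of dimension $m$ with
holomorphic coordinates $(z,w)$, and the $\R$-action on the first factor is
holomorphic. From $r=\im w-\phi(z)$ we get
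\begin{equation}\label{e-dr}
2i\,\partial r=dw-2i\partial\phi=\omega_0+i\,dr,\qquad
2i\,\partial\db f(r)=-f'(r)\,d\omega_0+f''(r)\,\omega_0\wedge dr
\end{equation}
for every smooth function $f$. In the coframe $(dz,\,dw-2i\partial\phi)$ the
complex Hessian of $\rho$ is block diagonal, with blocks
$2\rho\,(\phi_{j\bar k})$ and $\rho$. Thus $\rho$ is strictly
plurisubharmonic. Since $d\lambda(z,w)=d\lambda(z)\,d\theta\,dr$, the
determinant of its complex Hessian satisfies
\begin{equation}\label{e-det}
\det(\rho_{j\bar k})\,d\lambda=2^{-n}\rho^m\,dv_\cL\,dr
=\rho^m\det\cL\;dv_X\,dr .
\end{equation}

Fix $\kappa\in\R$. For $t>0$ put
\[
d\mu=2\rho^{-\kappa}\,dv_X\,dr,\qquad
(U\,|\,U')_t=\int_YU\,\ol{U'}\,e^{-t\rho}\,d\mu .
\]
Let $\cB_t$ be the Hilbert space of holomorphic functions on $Y$ with
$\|U\|_t<\infty$. We denote by $P_t$ the orthogonal projection onto $\cB_t$ and
by $B_t$ the reproducing kernel, so that $U(y)=(U\,|\,B_t(\cdot,y))_t$ for
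$U\in\cB_t$.

For a smooth positive measure $d\nu=\nu\,d\lambda$ on a complex manifold, the
form $\Ric(\nu)=-i\partial\db\log\nu$ is globally defined. The following is the
H\"ormander--Demailly theorem \cite[Th\'eor\`eme 4.1]{Dem82},
\cite[Chapter VIII, Theorem 6.1]{Dem12}, applied to the anticanonical bundle
with the metric $\nu$.

\begin{thm}\label{t-hd}
Consider a complex manifold that admits a complete K\"ahler metric. Let
$\omega$ be a K\"ahler form on it, not necessarily complete, and let $d\nu$ be
a smooth positive measure with $\Ric(\nu)\geq\omega$. For every $\db$-closed
$(0,1)$-form $\alpha$ with $\int|\alpha|^2_\omega\,d\nu<\infty$ there is a
function $u$ with $\db u=\alpha$ and
$\int|u|^2d\nu\leq\int|\alpha|_\omega^2\,d\nu$.
\end{thm}

\section{Bergman--Szeg\H{o} formula with $\R$-action}\label{s-formula}

In this section we use only Assumption~\ref{a-main}, and $\kappa$ is arbitrary.
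For a function $U$ on $Y$ we write $U(r)$ for its slice $U(\cdot,r)$.

\subsection{The Bergman kernel as a function of $A$}

\begin{lemma}\label{l-ext}
Let $I$ be an open interval, and let $\gamma$ be a Borel function on $\R$ such
that $\tau\mapsto e^{-r\tau}\gamma(\tau)$ is bounded for each $r\in I$. For
$u\in\cH$, the functions $U(r)=e^{-rA}\gamma(A)u$ are the slices of a
holomorphic function on $X\times I$.
\end{lemma}

\begin{proof}
The function $(1+\tau^2)e^{-r\tau}\gamma(\tau)$ is bounded in $\tau$, locally
uniformly in $r\in I$. So $r\mapsto U(r)$ is a $\cC^1$ map into $\cH$, with
$\partial_rU=-AU=iTU$. Hence $T^{0,1}Y$ annihilates $U$ in the sense of
distributions, and $U$ agrees almost everywhere with a holomorphic function.
By continuity in $r$, the two agree on every slice.
\end{proof}

Let $\gamma_t(\tau)=t^{\tau-\kappa}/\Gamma(\tau-\kappa)$ for $\tau>\kappa$ and
$\gamma_t(\tau)=0$ for $\tau\leq\kappa$. We use Euler's integral twice:
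\begin{gather}
\int_\R e^{-2r\tau}\,2\rho^{-\kappa}e^{-t\rho}\,dr
=\int_0^\infty\rho^{\tau-\kappa-1}e^{-t\rho}\,d\rho
=\frac1{\gamma_t(\tau)}\in(0,\infty]\qquad(\tau\in\R),\label{e-euler1}\\
\int_0^\infty e^{-t}\gamma_t(\tau)\,\frac{dt}t=1\qquad(\tau>\kappa).
\label{e-euler2}
\end{gather}

\begin{prop}\label{p-bergman}
The kernel $B_t(x,y)$ is smooth in $(x,y,t)$, and its restriction to
$X\times X$ is the kernel of $\gamma_t(A)S$.
\end{prop}

\begin{proof}
Let $\cH_+=1_{(\kappa,\infty)}(A)\cH$, and for $u\in\cH_+$ put
$(W_tu)(r)=e^{-rA}\gamma_t(A)^{1/2}u$. Since $\Gamma$ grows faster than any
exponential, Lemma~\ref{l-ext} shows that $W_tu$ is holomorphic on $Y$. By
\eqref{e-euler1}, $W_t\colon\cH_+\to\cB_t$ is an isometry.

We show that $W_t$ is onto. The space $\cB_t$ is a closed subspace of
$L^2(\R,2\rho^{-\kappa}e^{-t\rho}dr;\cH)$. It is invariant under the group
$e^{i\theta A}$ acting on each slice, because the action on $Y$ is holomorphic.
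So it is invariant under the spectral projections $1_{[-k,k]}(A)$, which
converge strongly to the identity. As $W_t$ has closed range, it suffices to
consider $U\in\cB_t$ with slices in $1_{[-k,k]}(A)\cH$. On this subspace $A$ is
bounded, so the Cauchy--Riemann equation $\partial_rU=-AU$ gives
$U(r)=e^{-rA}u$ for some $u\in\cH$. By \eqref{e-euler1},
\[
\int_\R\gamma_t(\tau)^{-1}\,d\mathsf m_u(\tau)=\|U\|_t^2<\infty .
\]
Therefore $u=\gamma_t(A)^{1/2}u'$ with $u'\in\cH_+$, and $U=W_tu'$.

If $(e_k)$ is an orthonormal basis of $\cH_+$, it follows that
$B_t(x,y)=\sum_kW_te_k(x)\,\ol{W_te_k(y)}$, locally uniformly on $Y\times Y$. On
$X$ we have $W_te_k=\gamma_t(A)^{1/2}e_k$, so the restriction of this series is
the kernel of $\gamma_t(A)S$. Finally
$(W_tu)(r)=t^{-\kappa/2}(W_1u)(r-\frac12\log t)$. This expresses $B_t$ through
$B_1$ and gives the smoothness in $t$.
\end{proof}

\subsection{The Szeg\H{o} kernel as a Laplace transform}

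The side $r<0$ of $X$ is pseudoconcave. We recall the classical consequence,
which goes back to Hartogs and Levi.

\begin{lemma}\label{l-levi}
A holomorphic function $U$ on $\{r<0\}$ extends holomorphically to a
neighborhood of any given point of $X$.
\end{lemma}

\begin{proof}
Center a BRT chart at the point. Write $\phi=\re q+\phi_1$, where $q$ is a
holomorphic polynomial and $\phi_1(z)\geq c|z|^2$ near $0$, with $c>0$. After
replacing $w$ by $w-iq(z)$, the point is the origin and $r=\im w-\phi_1(z)$.
Take $\varepsilon>0$ small, and let $\Delta$ be a polydisc about the origin of
radius less than $\min(\varepsilon,c\varepsilon^2)$. Then
\[
\widetilde U(z,w)=\frac1{2\pi i}\int_{|\xi|=\varepsilon}
\frac{U(\xi,z_2,\dots,z_n,w)}{\xi-z_1}\,d\xi
\]
is holomorphic on $\Delta$, because the circle of integration lies in
$\{r<0\}$. If $\im w<0$, the whole disc $|\xi|\leq\varepsilon$ lies in
$\{r<0\}$, so $\widetilde U=U$ there. By the identity theorem in $w$,
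$\widetilde U=U$ on $\Delta\cap\{r<0\}$.
\end{proof}

\begin{thm}\label{t-formula}
There is $K\in\cC^\infty(X\times X)$ such that
\begin{equation}\label{e-formula}
S(x,y)=\int_1^\infty e^{-t}B_t(x,y)\,\frac{dt}t+K(x,y).
\end{equation}
The integral converges absolutely after pairing with $f_1(x)f_2(y)$, for
$f_1,f_2\in\cC_c^\infty(X)$.
\end{thm}

\begin{proof}
Put $F(\tau)=1-\int_1^\infty e^{-t}\gamma_t(\tau)\,dt/t$. Then $F=1$ on
$(-\infty,\kappa]$. For $\tau>\kappa$, \eqref{e-euler2} gives
\begin{equation}\label{e-F}
0\leq F(\tau)=\int_0^1e^{-t}\gamma_t(\tau)\,\frac{dt}t
\leq\frac1{\Gamma(\tau-\kappa+1)} .
\end{equation}
By Proposition~\ref{p-bergman}, the spectral theorem and Fubini's theorem,
\eqref{e-formula} holds with $K$ equal to the kernel of $F(A)S$. This operator
is $G^2$, where $G=F(A)^{1/2}S$ is bounded and self-adjoint on $L^2(X)$.

By \eqref{e-F}, $e^{-r\tau}F(\tau)^{1/2}$ is bounded for $\tau\in\R$ and
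$-1\leq r\leq0$, and it is bounded in $\tau$ for each $r<0$. Let $u\in L^2(X)$.
By Lemma~\ref{l-ext}, $U(r)=e^{-rA}Gu$ is holomorphic on $\{r<0\}$, and by
dominated convergence $U(r)\to Gu$ in $L^2(X)$ as $r\uparrow0$.
Lemma~\ref{l-levi} now shows that $Gu$ is smooth. By the closed graph theorem,
$G\colon L^2(X)\to\cC^\infty(X)$ is continuous. By duality, $G$ extends to a
continuous map $\mathscr E'(X)\to L^2(X)$. Hence
$G^2\colon\mathscr E'(X)\to\cC^\infty(X)$ is continuous, and $K$ is smooth.
\end{proof}

\section{Szeg\H{o} kernel asymptotics}\label{s-asymp}

From now on the hypotheses of Theorem~\ref{t-main} are in force, $\kappa=C$ and
$t\geq1$. The letters $x,y$ denote points of $Y$, and in a holomorphic chart we
write $\zeta=x-y\in\C^m$.

\subsection{The $L^2$ estimate on the cone}

Norms of forms are taken with respect to $\omega=i\partial\db\rho$. The next
proposition is the only place where completeness and \eqref{e-cond} are used.

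\begin{prop}\label{p-l2}
For each compact $E\subset Y$ there is a constant $C_E$ such that
$\|k-P_tk\|_t\leq C_E\|\db k\|_t$ for all $t\geq1$ and all
$k\in\cC^\infty(Y)$ supported in $E$.
\end{prop}

\begin{proof}
Choose $f$ with $f'(r)=\arctan r-3$. By \eqref{e-dr}, $2i\partial\db f(r)$ is a
K\"ahler form whose metric is at least $(1+r^2)^{-1}(g_\cL+dr^2)$. Along paths
of bounded length issuing from a fixed point, $r$ stays bounded, because
$(1+r^2)^{-1/2}$ is not integrable at $\pm\infty$. Such paths therefore have
bounded length for the complete metric $g_\cL+dr^2$. So $Y$ admits a complete
K\"ahler metric.

Let $d\nu_t=2e^{-t\rho}\rho^{-C}dv_\cL\,dr$. By \eqref{e-brt} and
\eqref{e-cond},
\[
\Ric(\nu_t)=t\omega+2Ci\cL+iR_\cL^{K_X^*}\geq\omega,\qquad
d\nu_t\geq Ce^{-t\rho}d\mu .
\]
Theorem~\ref{t-hd} gives $u$ with $\db u=\db k$ and
\[
C\|u\|_t^2\leq\int_Y|u|^2d\nu_t\leq\int_E|\db k|^2d\nu_t
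\leq\Big(\max_E\frac{dv_\cL}{dv_X}\Big)\|\db k\|_t^2 .
\]
Since $k-u\in\cB_t$, we have $\|k-P_tk\|_t\leq\|u\|_t$.
\end{proof}

\subsection{The phase}

\begin{lemma}\label{l-psi}
There is $\psi\in\cC^\infty(Y\times Y)$ with the following properties.
\begin{enumerate}
\item[(a)] In every holomorphic chart, the Taylor series of $\psi(\cdot,y)$ at
$y$ is $\sum_\alpha\partial^\alpha\rho(y)\zeta^\alpha/\alpha!$, the purely
holomorphic part of the Taylor series of $\rho$.
\item[(b)] $\psi(x,y)=\ol{\psi(y,x)}$.
\item[(c)] $2\re\psi(x,y)<\rho(x)+\rho(y)$ for $x\neq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) is invariant under holomorphic changes of coordinates. So Borel's
lemma and a partition of unity in $y$ give a function $\psi$ satisfying (a).
Up to any given order, $\ol{\psi(y,x)}$ agrees with
$\sum_\beta\db^\beta\rho(x)(-\bar\zeta)^\beta/\beta!$. Expanding
$\db^\beta\rho(x)$ at $y$ turns this series into
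\[
\sum_{\alpha,\beta}\frac{\partial^\alpha\db^\beta\rho(y)}{\alpha!\,\beta!}\,
\zeta^\alpha(\bar\zeta-\bar\zeta)^\beta
=\sum_\alpha\frac{\partial^\alpha\rho(y)}{\alpha!}\,\zeta^\alpha .
\]
Thus $\ol{\psi(y,x)}$ also satisfies (a), and the average of the two functions
satisfies (a) and (b). By (a),
\begin{equation}\label{e-quad}
\rho(x)+\rho(y)-2\re\psi(x,y)
=\sum\rho_{j\bar k}(y)\zeta_j\bar\zeta_k+O(|\zeta|^3),
\end{equation}
so (c) holds in a neighborhood of the diagonal. Take a symmetric cut-off
function $0\leq\eta\leq1$, supported in this neighborhood and equal to $1$ near
the diagonal. Replace $\psi$ by
$\eta\psi+(1-\eta)\big(\frac12(\rho(x)+\rho(y))-1\big)$.
\end{proof}

We fix $\psi$ once and for all. By (a), $\db_x\psi$ is flat.

\subsection{A local reproducing formula}

\begin{lemma}\label{l-div}
Let $V\subset\C^m$ be a ball. Every $a\in\cC^\infty(V\times V)$ can be written
as $a=\bar b+\zeta\cdot f$, where $b$ and $f=(f_1,\dots,f_m)$ are smooth,
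$\db_xb$ is flat and $\zeta\cdot f=\sum\zeta_jf_j$. If the Taylor series of
$a(\cdot,y)$ at $y$ contains no monomial $\bar\zeta^\beta$, $|\beta|\geq0$, for
any $y$, then we can take $b=0$.
\end{lemma}

\begin{proof}
Each monomial $\zeta^\alpha\bar\zeta^\beta$ either has $\alpha=0$ or is
divisible by some $\zeta_j$. So Borel's lemma gives the decomposition up to a
flat remainder $e$. We absorb it by adding the smooth function
$\bar\zeta_je/|\zeta|^2$ to $f_j$.
\end{proof}

Fix $p\in Y$ and a small coordinate ball $V$ about $p$. On $V\times V$ put
\[
h(x,y)=\sum_{1\leq|\alpha|\leq2}\frac{\partial^\alpha\rho(y)}{\alpha!}\,
\zeta^\alpha,\qquad
\Phi(x,y)=\rho(x)-\ol{\psi(x,y)}-h(x,y).
\]
By Lemma~\ref{l-psi}(a),
$\Phi=\sum\rho_{j\bar k}(y)\zeta_j\bar\zeta_k+O(|\zeta|^3)$, and the Taylor
series of $\Phi$ contains no monomial $\bar\zeta^\beta$. Lemma~\ref{l-div}
gives $\Phi=\zeta\cdot Q$ with $Q$ smooth. The matrix
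$M_{jk}=\partial Q_j/\partial\bar x_k$ equals $\rho_{j\bar k}(y)$ at $x=y$.
Using also \eqref{e-quad}, we shrink $V$ so that on $V\times V$ the matrix $M$
is invertible and, for some $c>0$,
\begin{equation}\label{e-gauss}
\re\Phi\geq c|\zeta|^2,\qquad
\tfrac12\big(\rho(x)+\rho(y)\big)-\re\psi\geq c|\zeta|^2 .
\end{equation}
Choose a ball $V'\Subset V$ about $p$, and $\chi\in\cC_c^\infty(V)$ equal to
$1$ near $\ol{V'}$. On $V$ we write $d\mu=\mu(x)\,d\lambda$.

\begin{prop}\label{p-rep}
There are $b_l\in\cC^\infty(V\times V)$, $l\geq0$, with $\db_xb_l$ flat and
\begin{equation}\label{e-b0}
b_0(y,y)=\pi^{-m}\det\big(\rho_{j\bar k}(y)\big)/\mu(y),
\end{equation}
such that for every $N$, uniformly in $t\geq1$, $y\in V'$ and $U\in\cB_t$,
\begin{equation}\label{e-rep}
U(y)=\sum_{l<N}t^{m-l}\big(U\,\big|\,\chi\,b_l(\cdot,y)\,
e^{t\psi(\cdot,y)}\big)_t+O(t^{m-N})\,e^{t\rho(y)/2}\|U\|_t .
\end{equation}
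\end{prop}

\begin{proof}
Fix $t$, $y$ and $U$, normalized by $e^{t\rho(y)/2}\|U\|_t=1$. The constants
below do not depend on these data. The function $v=Ue^{-th(\cdot,y)}$ is
holomorphic on $V$, and $v(y)=U(y)$. For $\sigma\geq t$ and
$a\in\cC^\infty(V\times V)$ put
\[
I_\sigma(a)=\sigma^m\int_V\chi(x)\,v(x)\,a(x,y)\,e^{-\sigma\Phi(x,y)}\,
d\lambda(x).
\]
Since $ve^{-t\Phi}=Ue^{t\bar\psi-t\rho(x)}$, \eqref{e-gauss} gives
\begin{equation}\label{e-bound}
|ve^{-\sigma\Phi}|\leq|U(x)|\,e^{-t\rho(x)/2}\,e^{t\rho(y)/2}\,
e^{-c\sigma|\zeta|^2}.
\end{equation}
In particular $I_t(a)=O(t^m)$, by the Cauchy--Schwarz inequality.

\emph{Step 1: integration by parts.} We have
$\partial_{\bar x_k}\Phi=\sum_j\zeta_jM_{jk}$. Hence, for a smooth vector $f$,
\[
(\zeta\cdot f)\,e^{-\sigma\Phi}
=-\sigma^{-1}\sum_k(M^{-1}f)_k\,\partial_{\bar x_k}e^{-\sigma\Phi}.
\]
Integrate by parts and use $\db v=0$. On $\supp d\chi$, $|\zeta|$ is bounded
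below, so by \eqref{e-bound} the terms containing $\db\chi$ are exponentially
small. Thus there is $\delta>0$ such that
\begin{equation}\label{e-ibp}
I_\sigma(\zeta\cdot f)=\sigma^{-1}I_\sigma(\mathsf Df)+O(e^{-\delta\sigma}),
\qquad \mathsf Df:=\sum_k\partial_{\bar x_k}(M^{-1}f)_k .
\end{equation}

\emph{Step 2: a reproducing amplitude.} Take $f=(\det M)\,Q$. Then
$\zeta\cdot f=\Phi\det M$ and $(M^{-1}f)_k=\sum_jM^{jk}Q_j$, where $M^{jk}$ is
the cofactor of $M_{jk}$. We have $\sum_k\partial_{\bar x_k}M^{jk}=0$, because
$\bigwedge_{l\neq j}\db_xQ_l$ is $\db_x$-closed. So
$\mathsf Df=\sum_{j,k}M^{jk}M_{jk}=m\det M$, and \eqref{e-ibp} yields
\[
\frac d{d\sigma}I_\sigma(\det M)
=\frac m\sigma\,I_\sigma(\det M)-I_\sigma(\Phi\det M)=O(e^{-\delta\sigma}).
\]
Substitute $\zeta=\xi/\sqrt\sigma$ and let $\sigma\to\infty$ with $t$ fixed. By
\eqref{e-gauss} and dominated convergence,
\[
I_\sigma(\det M)\longrightarrow v(y)\det\big(\rho_{j\bar k}(y)\big)
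\int_{\C^m}e^{-\sum\rho_{j\bar k}(y)\xi_j\bar\xi_k}\,d\lambda(\xi)=\pi^mU(y).
\]
Integrating the derivative over $[t,\infty)$, we obtain
\begin{equation}\label{e-a0}
U(y)=I_t(a_0)+O(e^{-\delta t}),\qquad a_0:=\pi^{-m}\det M .
\end{equation}

\emph{Step 3: division.} Starting from $a_0$, use Lemma~\ref{l-div} to define
successively
\[
a_l/\mu(x)=\bar b_l+\zeta\cdot f^{(l)},\qquad
a_{l+1}=\mathsf D\big(\mu f^{(l)}\big).
\]
These functions do not depend on $t$ or $U$, and \eqref{e-b0} holds. By
\eqref{e-ibp},
$I_t(a_l)=I_t(\mu\bar b_l)+t^{-1}I_t(a_{l+1})+O(e^{-\delta t})$. So
\eqref{e-a0} becomes
\[
U(y)=\sum_{l<N}t^{-l}I_t(\mu\bar b_l)+t^{-N}I_t(a_N)+O(e^{-\delta t}).
\]
This is \eqref{e-rep}, because
$I_t(\mu\bar b_l)=t^m(U\,|\,\chi b_le^{t\psi})_t$ and $I_t(a_N)=O(t^m)$.
\end{proof}

\subsection{Bergman kernel asymptotic expansions}

\begin{thm}\label{t-bergman}
There is $b\in S^m_{\rm cl}(Y\times Y\times\R_+)$, vanishing for $t\leq1$ and
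with leading coefficient satisfying \eqref{e-b0}, such that
\[
R_t(x,y):=e^{-t(\rho(x)+\rho(y))/2}
\big(B_t(x,y)-e^{t\psi(x,y)}b(x,y,t)\big)
\]
is $O(t^{-\infty})$ with all its derivatives in $(x,y)$, locally uniformly on
$Y\times Y$.
\end{thm}

\begin{proof}
It suffices to construct $b$ on $Y\times V'$, with $V'$ as above. Indeed,
$\psi$ is globally defined, so the local symbols can be glued by a locally
finite partition of unity in $y$.

Take $\tilde b\sim\sum b_lt^{m-l}$ vanishing for $t\leq1$, and put
$b=\chi(x)\tilde b$. For $y\in V'$ let
$k=e^{t\psi(\cdot,y)}b(\cdot,y,t)\in\cC_c^\infty(Y)$. The following estimates
are uniform in $y\in V'$. By Proposition~\ref{p-rep} and \eqref{e-gauss},
\[
\|B_t(\cdot,y)-P_tk\|_t=\sup_{U\in\cB_t,\ \|U\|_t\leq1}|U(y)-(U\,|\,k)_t|
=O(t^{-\infty})\,e^{t\rho(y)/2}.
\]
Next, $\db k=e^{t\psi}(tb\,\db_x\psi+\db_xb)$, and $\db_x\psi$ and
$\db_x(\chi b_l)$ are flat on $V\times V'$. So for every $N$,
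\[
e^{-t(\rho(x)+\rho(y))/2}\,|\db k|
\leq C_N\big(t^{m+1}|\zeta|^{2N}+t^{m-N}\big)e^{-ct|\zeta|^2}=O(t^{m+1-N}).
\]
Proposition~\ref{p-l2} with $E=\supp\chi$ now gives
$\|k-P_tk\|_t=O(t^{-\infty})e^{t\rho(y)/2}$. Hence
$\|B_t(\cdot,y)-k\|_t=O(t^{-\infty})e^{t\rho(y)/2}$. In particular,
$R_t=O(t^{-\infty})$ in $L^2_{\rm loc}(Y\times V')$.

To pass to derivatives we need only crude bounds, locally uniform in $x$ and
$y$. On coordinate balls of radius comparable to $1/t$, the function $t\rho$
has bounded oscillation. The mean value inequality on such balls gives
$|U(x)|\leq O(t^m)e^{t\rho(x)/2}\|U\|_t$ for $U\in\cB_t$, and therefore
$|B_t(x,y)|\leq O(t^{2m})e^{t(\rho(x)+\rho(y))/2}$. As $B_t$ is holomorphic in
$(x,\bar y)$, Cauchy's inequalities on the same balls show that each derivative
costs at most a factor $t$. Together with Lemma~\ref{l-psi}(c), this shows that
the derivatives of $R_t$ of order $j$ are $O(t^{2m+j})$. For a cut-off function
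$\eta$ supported in a chart of $Y\times V'$, we conclude that
\[
\|\eta R_t\|_{H^j}^2\leq\|\eta R_t\|_{L^2}\,\|\eta R_t\|_{H^{2j}}
=O(t^{-\infty})\qquad\text{for every }j.
\]
The Sobolev embedding theorem completes the proof.
\end{proof}

\subsection{Szeg\H{o} kernel asymptotic expansions}

\begin{proof}[Proof of Theorem~\ref{t-main}]
For $x,y\in X$ put
\[
\varphi(x,y)=i\big(1-\psi(x,y)\big),\qquad s(x,y,t)=t^{-1}b(x,y,t).
\]
Then $s\in S^n_{\rm cl}(X\times X\times\R_+)$, and $s=0$ for $t\leq1$. Since
$\rho=1$ on $X$, the first line of \eqref{e-phase} follows from
Lemma~\ref{l-psi}. By Lemma~\ref{l-psi}(a) and \eqref{e-dr},
\[
d_x\varphi|_{x=y}=-i\,\partial\rho|_{TX}=2i\,\partial r|_{TX}=\omega_0 .
\]
Differentiating $\varphi(x,x)=0$ gives $d_y\varphi|_{x=y}=-\omega_0$. By
\eqref{e-b0}, \eqref{e-det} and the definition of $d\mu$, we have
$s_0(x,x)=\frac12\pi^{-n-1}\det\cL_x$.

By \eqref{e-phase}, the integral in \eqref{e-main} is a well defined
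oscillatory integral. On $X\times X$, Theorem~\ref{t-bergman} reads
\[
t^{-1}e^{-t}B_t=e^{it\varphi}s+t^{-1}R_t .
\]
Pair this identity with $f_1(x)f_2(y)$, where $f_1,f_2\in\cC_c^\infty(X)$, and
integrate over $t\geq1$. The integrals converge absolutely, and
Theorem~\ref{t-formula} gives
\[
S(x,y)-\int_0^\infty e^{it\varphi(x,y)}s(x,y,t)\,dt
=K(x,y)+\int_1^\infty R_t(x,y)\,\frac{dt}t .
\]
The right-hand side is smooth on $X\times X$, by Theorems~\ref{t-formula}
and~\ref{t-bergman}.
\end{proof}

\section{Examples}

\begin{exam}
Let $X$ be the unit sphere in $\C^{n+1}$, with the action $e^{i\theta}x$ and the
Euclidean metric, so that $\det\cL=1$. The map $(x,r)\mapsto e^{-r}x$
identifies $Y$ with $\C^{n+1}\setminus\{0\}$ and $\rho$ with the squared norm.
For $\kappa=-n-1$ we have $d\mu=2\,d\lambda$. Thus $\cB_t$ is the Fock space,
and $B_t(x,y)=\frac12(t/\pi)^{n+1}e^{t\,x\cdot\bar y}$. The spectrum of $A$ lies
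in $(\kappa,\infty)$, so Proposition~\ref{p-bergman} and \eqref{e-euler2} give
the Cauchy--Szeg\H{o} kernel exactly:
\[
S(x,y)=\frac1{2\pi^{n+1}}\int_0^\infty e^{-t(1-x\cdot\bar y)}\,t^n\,dt
=\frac{n!}{2\pi^{n+1}}\,(1-x\cdot\bar y+0)^{-n-1}.
\]
\end{exam}

\begin{exam}
Let $X=\C^n\times\R$ be a single BRT chart with potential $\phi$, and let
$dv_X$ be Lebesgue measure. This class is considered in
\cite[Section 5]{HMW20}. Here $Y=\C^{n+1}$ and $\rho=e^{2\phi(z)-2\im w}$.
Formula \eqref{e-formula} holds for every strictly plurisubharmonic $\phi$.
Suppose in addition that the eigenvalues of $(\phi_{j\bar k})$ have a positive
lower bound, and that $C\phi-\log\det(\phi_{j\bar k})$ is plurisubharmonic for
some $C>0$. Then $g_\cL$ is complete, and both inequalities in \eqref{e-cond}
hold, possibly with different positive constants. The proof of
Proposition~\ref{p-l2} does not need these constants to agree, provided that
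$\kappa$ is the first one. So the conclusion of Theorem~\ref{t-main} holds, with
$s_0(x,x)=2^{n-1}\pi^{-n-1}\det(\phi_{j\bar k})$.
\end{exam}

\begin{thebibliography}{HMW20}

\bibitem[BRT85]{BRT85}
M.~S. Baouendi, L.~P. Rothschild and F.~Treves,
\emph{CR structures with group action and extendability of CR functions},
Invent. Math. \textbf{82} (1985), 359--396.

\bibitem[BBS08]{BBS08}
R.~Berman, B.~Berndtsson and J.~Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line
bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[BA82]{BA82}
B.~Berndtsson and M.~Andersson,
\emph{Henkin--Ramirez formulas with weight factors},
Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

\bibitem[BEY16]{BEY16}
H.~Bommier-Hato, M.~Engli\v{s} and E.-H. Youssfi,
\emph{Bergman kernels, TYZ expansions and Hankel operators on the Kepler
manifold}, J. Funct. Anal. \textbf{271} (2016), 264--288.

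\bibitem[BS76]{BS76}
L.~Boutet de Monvel and J.~Sj\"ostrand,
\emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}},
Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem[Cat99]{Cat99}
D.~Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and
geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem[Dem82]{Dem82}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e
vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem[HH14]{HH14}
A.~Haimi and H.~Hedenmalm,
\emph{Asymptotic expansion of polyanalytic Bergman kernels},
J. Funct. Anal. \textbf{267} (2014), 4667--4731.

\bibitem[HS21]{HS21}
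M.~Hitrik and M.~Stone, \emph{Asymptotics for Bergman projections with smooth
weights: a direct approach}, arXiv:2105.14402.

\bibitem[Hsi10]{Hsi10}
C.-Y. Hsiao, \emph{Projections in several complex variables},
M\'em. Soc. Math. Fr. \textbf{123} (2010).

\bibitem[HM14]{HM14}
C.-Y. Hsiao and G.~Marinescu, \emph{Asymptotics of spectral function of lower
energy forms and Bergman kernel of semi-positive and big line bundles},
Comm. Anal. Geom. \textbf{22} (2014), 1--108.

\bibitem[HM17]{HM17}
C.-Y. Hsiao and G.~Marinescu, \emph{On the singularities of the Szeg\H{o}
projections on lower energy forms},
J. Differential Geom. \textbf{107} (2017), 83--155.

\bibitem[HMW20]{HMW20}
C.-Y. Hsiao, G.~Marinescu and H.~Wang, \emph{Szeg\H{o} kernel asymptotics on
some non-compact complete CR manifolds}, arXiv:2012.11457, version of December
2020. Revised as \emph{Szeg\H{o} kernel asymptotics on complete strictly
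pseudoconvex CR manifolds}, J. Geom. Anal. \textbf{32} (2022).

\bibitem[MM07]{MM07}
X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman
kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem[PS26]{PS26}
M.~Palmieri and W.-C. Shen, \emph{Toeplitz coefficients and the Lu--Tian
correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem[Zel98]{Zel98}
S.~Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
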